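\documentclass[a4paper,leqno,twoside]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{theorem*}{Theorem}
\newcommand{\R}{\mathbb{R}}
\newcommand{\rad}{{\text{\upshape rad}}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title[Failure of the spectral property]{A singular eigenvalue problem and the failure of the Merle--Rapha\"el spectral property in dimension eleven and higher}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The theory of log-log blow-up for the $L^2$-critical nonlinear Schr\"odinger equation in $\R^N$ rests on the coercivity of a virial quadratic form, known as the spectral property. We estimate the Morse index of this form through a one dimensional eigenvalue problem with a Hardy weight, and we prove that the spectral property is false in every dimension $N\ge 11$. According to the numerically assisted results available for $N\le 10$, this threshold is optimal. We also find the asymptotic size of the Morse index as $N\to\infty$: it grows exponentially, while the radial Morse index grows linearly. In particular the property fails in large dimension even for radial functions.
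\end{abstract}

\maketitle

\section{Introduction}

We study the Morse index of the two Schr\"odinger operators
\begin{equation}\label{ops}
\cL_1=-\Delta+\frac2N\Big(1+\frac4N\Big)Q^{\frac4N-1}\,x\cdot\nabla Q,\qquad
\cL_2=-\Delta+\frac2N\,Q^{\frac4N-1}\,x\cdot\nabla Q
\end{equation}
on $\R^N$. Here $Q$ is the ground state, that is the positive radial solution in $H^1(\R^N)$ of
\begin{equation}\label{eqQ}
-\Delta Q+Q=Q^p,\qquad p=1+\frac4N ,
\end{equation}
which exists and is unique by \cite{BL,K}. These operators appear when the virial identity for the $L^2$-critical equation
\begin{equation}\label{nls}
i\partial_t u+\Delta u+|u|^{\frac4N}u=0
\end{equation}
is expanded around $Q$.

Let $(\cdot,\cdot)$ be the scalar product of $L^2(\R^N)$, and let $\cB_i(\psi)=(\cL_i\psi,\psi)$ be the quadratic form of $\cL_i$ on real functions $\psi\in H^1(\R^N)$. The Morse index $m(\cL_i)$ is the largest dimension of a subspace on which $\cB_i$ is negative definite. Allowing only radial functions we obtain the radial Morse index $m_\rad(\cL_i)$. With $\Lambda=\frac N2+x\cdot\nabla$, the \emph{spectral property} of Merle and Rapha\"el \cite{MR1,MR2} is the following statement.

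\medskip
\noindent{\bf (SP)} \emph{There is $\delta>0$ such that
\[
\cB_1(\varepsilon_1)+\cB_2(\varepsilon_2)\ge\delta\int_{\R^N}\big(|\nabla\varepsilon|^2+|\varepsilon|^2e^{-|x|}\big)\,dx
\]
for every $\varepsilon=\varepsilon_1+i\varepsilon_2\in H^1(\R^N)$ which satisfies, for $j=1,\dots,N$,}
\begin{equation}\label{orth}
(\varepsilon_1,Q)=(\varepsilon_1,\Lambda Q)=(\varepsilon_1,x_jQ)=(\varepsilon_2,\Lambda Q)=(\varepsilon_2,\Lambda^2Q)=(\varepsilon_2,\partial_jQ)=0 .
\end{equation}

\noindent The exponential weight is not the same in all papers, and it will play no role here.

\medskip

This statement is the hypothesis under which singularity formation for \eqref{nls} is described in \cite{MR1,MR2,MR3,MR4,R}. In every dimension in which it holds, $H^1$ solutions with negative energy and mass slightly above that of $Q$ blow up at a finite time $T$, with profile $Q$ and with
\[
\|\nabla u(t)\|_{L^2}\sim C\Big(\frac{\log|\log(T-t)|}{T-t}\Big)^{1/2},
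\]
and this regime is stable. The same coercivity enters the construction of stable self-similar blow-up for slightly supercritical powers in \cite{MRS}.

Merle and Rapha\"el proved (SP) for $N=1$, where $Q$ is explicit, and assumed it for $N\ge2$. Fibich, Merle and Rapha\"el \cite{FMR} then verified it with numerical assistance for $N=2,3,4$, and in a modified form for $N=5$. Yang, Roudenko and Zhao \cite{YRZ}, who call it the spectral conjecture, carried the numerical study up to $N=12$. The outcome of these works can be summarized as follows.

\begin{theorem*}[\cite{MR1,FMR,YRZ}; numerically assisted for $N\ge2$]
The spectral property, or a variant of it with other orthogonality conditions, holds for $N\le10$. Among radial functions it also holds for $N=11$ and $N=12$.
\end{theorem*}

As far as we know, the problem had not been settled in any dimension $N\ge11$, and no proof of failure was available in any dimension. We settle all these cases at once.

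\begin{theorem}\label{thm1}
Let $N\ge11$. There is $k\in[3,\frac{17}4]$ such that
\begin{equation}\label{neg}
\cB_1\big(|x|^{k-2}P(x)\,Q(x)\big)<0
\end{equation}
for every homogeneous harmonic polynomial $P\not\equiv0$ of degree two. Moreover
\begin{equation}\label{index}
m(\cL_1)\ge\frac{N(N+3)}2 .
\end{equation}
\end{theorem}

The functions in \eqref{neg} satisfy \eqref{orth} by symmetry, so we have the following consequence.

\begin{corollary}\label{cor1}
The spectral property is false in every dimension $N\ge11$. It remains false if \eqref{orth} is replaced by orthogonality to any family of functions of the form $f(|x|)$ or $f(|x|)x_j$, or by any set of fewer than $N(N+3)/2$ real linear conditions.
\end{corollary}

Together with the theorem quoted above, this shows that the spectral property is available exactly for $N\le10$. The value $11$ was first singled out by the computations of \cite{YRZ}, since it is the dimension at which their nonradial result stops. Our proofs do not depend on those computations, and they use no numerical information about $Q$.

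The method comes from the work of Amadori and Gladiali \cite{AG1,AG2} on H\'enon type problems; see also \cite{DIP}. They count the negative directions of a radial operator by means of a \emph{singular} eigenvalue problem with weight $|x|^{-2}$. For this weight the angular part only shifts the spectrum, so that one bound on a one dimensional eigenvalue controls all spherical harmonics. In \cite{AG2} the bounds come from the derivative of the solution and from the generator of dilations.

Here we need to show that the first singular eigenvalue of $\cL_1$ is below $-2N$, and the derivative of $Q$ only gives the bound $-(N-1)$. We use instead the whole family of test functions $|x|^kQ$. Weighted Pohozaev identities express their Rayleigh quotients through the moments of $Q^2$, and the Cram\'er--Rao inequality turns these identities into a closed system of inequalities in the variable $k$. This is the content of Proposition \ref{key}.

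\medskip

The last part of the paper deals with large dimensions. Set
\[
\sigma=\sqrt{\frac8{27}}-\frac12,\qquad
\gamma=\frac1\pi\int_{1/2}^{(1+\sqrt5)/4}\frac{\sqrt{2\tau^2(1-\tau)-\frac14}}{2\tau(1-\tau)}\,d\tau .
\]

\begin{theorem}\label{thm2}
For every $N\ge3$ we have
\begin{equation}\label{radexp}
m_\rad(\cL_1)\ge\Big\lfloor\frac{N-2}{131}\Big\rfloor .
\end{equation}
Moreover, for $i=1,2$,
\begin{align}
\label{radasy}\lim_{N\to\infty}\frac{m_\rad(\cL_i)}N&=\gamma\approx0.038,\\
\label{fullasy}\lim_{N\to\infty}\frac{\log m(\cL_i)}N&=(1+\sigma)\log(1+\sigma)-\sigma\log\sigma\approx0.183 .
\end{align}
\end{theorem}

By \eqref{fullasy}, no number of orthogonality conditions growing polynomially in $N$ can restore coercivity in all dimensions. Radial symmetry does not restore it either.

\begin{corollary}\label{cor2}
For $N\ge395$ the spectral property is false even among radial functions.
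\end{corollary}

We do not claim that $395$ is optimal, and we do not decide the radial case for $13\le N\le394$. We also stress that our results concern the hypothesis of the log-log theory and not its conclusions, which may well be true in every dimension.

\section{Preliminaries}\label{sec2}

This section fixes the notation and relates the Morse index to the singular eigenvalues. From now on $N\ge3$ and
\[
a=\frac{N-2}2,\qquad r=|x|=e^s .
\]
A dot denotes differentiation with respect to $s\in\R$.

We use the following standard facts, see \cite{BL,GNN,K}: $Q$ is smooth, $Q'(r)<0$ for $r>0$, $Q$ decays exponentially, and $Q'(r)/Q(r)\to-1$ as $r\to\infty$. Regard
\[
\theta=-\frac{rQ'}{Q},\qquad X=r^2,\qquad Z=r^2Q^{p-1}
\]
as functions of $s$. They are positive, $Z$ is bounded, $\theta=O(r^2)$ as $r\to0$ and $\theta\sim r$ as $r\to\infty$. Equation \eqref{eqQ} becomes
\begin{equation}\label{system}
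\dot\theta=\theta^2-2a\theta+Z-X,\qquad \dot X=2X,\qquad \dot Z=\Big(2-\frac4N\theta\Big)Z .
\end{equation}
The operators \eqref{ops} take the form $\cL_i=-\Delta-r^{-2}U_i$, where
\begin{equation}\label{U}
U_2=\frac2N\,\theta Z=Z-\frac12\dot Z,\qquad U_1=p\,U_2 .
\end{equation}
Both $U_1$ and $U_2$ are continuous and tend to zero as $s\to\pm\infty$.

The singular eigenvalue problem for $\cL_i$ is
\begin{equation}\label{sing}
-(r^{N-1}\psi')'-r^{N-3}U_i\,\psi=\widehat\nu\,r^{N-3}\psi,\qquad\int_0^\infty r^{N-1}|\psi'|^2dr+\int_0^\infty r^{N-3}\psi^2dr<\infty .
\end{equation}
The substitution $\psi(r)=r^{-a}\phi(s)$ turns it into $T_i\phi=\widehat\nu\phi$, where
\[
T_i=-\frac{d^2}{ds^2}+a^2-U_i\qquad\text{in }L^2(\R).
\]
The operator $T_i$ is bounded below and has essential spectrum $[a^2,\infty)$. Hence it has finitely many negative eigenvalues. They are simple, and we write them in increasing order as $\widehat\nu_1(\cL_i),\widehat\nu_2(\cL_i),\dots$

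Let $\lambda_j=j(j+N-2)$ be the eigenvalues of $-\Delta_{S^{N-1}}$ and $N_j$ their multiplicities, so that $\lambda_2=2N$ and
\begin{equation}\label{sumN}
\sum_{j=0}^nN_j=\binom{N+n-1}{n}+\binom{N+n-2}{n-1},\qquad n\ge1 .
\end{equation}
The next statement is the version in $\R^N$ of the Morse index formula of \cite{AG1,AG2}.

\begin{proposition}\label{formula}
For $i=1,2$, the radial Morse index $m_\rad(\cL_i)$ is the number of negative eigenvalues of $T_i$, and
\begin{equation}\label{morse}
m(\cL_i)=\sum_{n=1}^{m_\rad(\cL_i)}\ \sum_{0\le j<J_n}N_j,\qquad J_n=\sqrt{a^2-\widehat\nu_n(\cL_i)}-a .
\end{equation}
\end{proposition}

\begin{proof}
By Hardy's inequality $\cB_i$ is continuous on $\dot H^1(\R^N)$, in which $H^1(\R^N)$ is dense. So the indices can be computed in $\dot H^1(\R^N)$. Writing $\psi(r\omega)=r^{-a}\phi(s,\omega)$ identifies this space with $H^1(\R\times S^{N-1})$, and
\begin{equation}\label{cyl}
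\cB_i(\psi)=\int_{\R\times S^{N-1}}\Big(\dot\phi^2+|\nabla_\omega\phi|^2+(a^2-U_i)\phi^2\Big)\,ds\,d\omega .
\end{equation}
This is the form of $T_i-\Delta_{S^{N-1}}$. Its negative spectrum consists of the negative numbers $\widehat\nu_n+\lambda_j$, each pair $(n,j)$ being counted $N_j$ times, and radial functions correspond to $j=0$. Since $\lambda_j=(j+a)^2-a^2$, we have $\widehat\nu_n+\lambda_j<0$ if and only if $j<J_n$.
\end{proof}

In Section \ref{sec4} we also need Weyl's law in one dimension, which is obtained by Dirichlet--Neumann bracketing; see \cite[Section XIII.15]{RS}.

\begin{proposition}\label{weyl}
Let $u\ge0$ be a continuous function on $\R$ which tends to zero at $\pm\infty$, and let $E>0$. As $\hbar\to0^+$, the bottom of the spectrum of $-\hbar^2\frac{d^2}{ds^2}-u$ tends to $-\max u$, and the number of its eigenvalues below $-E$ is
\[
\frac1{\pi\hbar}\int_\R(u-E)_+^{1/2}\,ds+o(\hbar^{-1}) .
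\]
\end{proposition}

\section{Morse index of the virial operators}\label{sec3}

We now prove Theorem \ref{thm1}. For real $k>-a$ consider the function
\[
\phi_k(s)=e^{(a+k)s}Q(e^s)\in H^1(\R),
\]
which corresponds to $\psi=r^kQ$ in \eqref{sing}. Put
\[
M(k)=\int_\R\phi_k^2\,ds,\qquad\av g=\frac1{M(k)}\int_\R g\,\phi_k^2\,ds,\qquad\zeta=\theta-a-k ,
\]
where the dependence of $\av\cdot$ and $\zeta$ on $k$ is understood. Then $\dot\phi_k=-\zeta\phi_k$, and an integration by parts gives
\begin{equation}\label{ibp}
\av{\dot g}=2\av{\zeta g} .
\end{equation}
We will apply \eqref{ibp} to $g=1,\ s,\ X,\ Z,\ \zeta,\ \zeta^2$. No boundary term appears, because $\phi_k$ decays exponentially in $s$ as $s\to-\infty$ and exponentially in $e^s$ as $s\to+\infty$.

The argument involves two positive continuous functions of $k$, namely
\[
v(k)=\av{\zeta^2},\qquad\rho(k)=\av X=\frac{M(k+1)}{M(k)} .
\]
The first lemma is a weighted form of the Pohozaev identities.

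\begin{lemma}\label{identities}
For every $k>-a$,
\begin{equation}\label{relation}
\Big(\frac N2+k\Big)\rho(k)=\big((N+1)k+1\big)v(k)+(1-k)(a^2-k^2) .
\end{equation}
Moreover the Rayleigh quotient of $T_1$ at $\phi_k$ is
\begin{equation}\label{rayleigh}
e(k):=\av{\zeta^2+a^2-U_1}=\frac{(N+4)k^2-(N-2)^2-2\big((N+4)k+2\big)v(k)}N .
\end{equation}
\end{lemma}

\begin{proof}
In terms of $\zeta$, the system \eqref{system} reads
\[
\dot\zeta=\zeta^2+2k\zeta-(a^2-k^2)+Z-X,\qquad\dot Z=\frac4N(1-k-\zeta)Z .
\]
Taking $g=1$ and $g=X$ in \eqref{ibp} we get
\begin{equation}\label{m1}
\av\zeta=0,\qquad\av{\zeta X}=\rho .
\end{equation}
The choice $g=\zeta$ gives $\av{\dot\zeta}=2v$, that is
\begin{equation}\label{m2}
\av Z=v+\rho+a^2-k^2 .
\end{equation}
The choice $g=\zeta^2$ gives $\av{\zeta\dot\zeta}=\av{\zeta^3}$. The cubic terms cancel, and by \eqref{m1} we are left with
\begin{equation}\label{m3}
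\av{\zeta Z}=\rho-2kv .
\end{equation}
Finally $g=Z$ gives $(N+2)\av{\zeta Z}=2(1-k)\av Z$. Inserting \eqref{m2} and \eqref{m3} in this equality we obtain \eqref{relation}.

By \eqref{U}, \eqref{ibp}, \eqref{m2} and \eqref{m3},
\[
\av{U_2}=\av Z-\av{\zeta Z}=(1+2k)v+a^2-k^2 .
\]
Hence $e(k)=v+a^2-p\big((1+2k)v+a^2-k^2\big)$, which is \eqref{rayleigh}.
\end{proof}

Next come two instances of the Cram\'er--Rao inequality. They say that $\rho$ must grow quickly wherever $v$ is small.

\begin{lemma}\label{CR}
For every $k>-a$,
\begin{align}
\label{CR1}\rho(k+1)&\ge\rho(k)\Big(1+\frac1{v(k)}\Big),\\
\label{CR2}(\log\rho)'(k)&\ge\int_k^{k+1}\frac{d\ell}{v(\ell)} .
\end{align}
\end{lemma}

\begin{proof}
Since $\av\zeta=0$, identity \eqref{ibp} and the Cauchy--Schwarz inequality give
\[
\av{\dot g}^2=4\big\langle\zeta\,(g-\av g)\big\rangle^2\le4v\,\big(\av{g^2}-\av g^2\big).
\]
For $g=X$ we have $\av{\dot g}=2\rho(k)$ and $\av{g^2}=\rho(k)\rho(k+1)$, and \eqref{CR1} follows. For $g=s$ we find
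\[
(\log M)''(k)=4\big(\av{s^2}-\av s^2\big)\ge\frac1{v(k)} .
\]
Integrating from $k$ to $k+1$ yields \eqref{CR2}.
\end{proof}

We can now prove the estimate of the singular eigenvalue on which Theorem \ref{thm1} depends.

\begin{proposition}\label{key}
Let $N\ge11$. There is $k\in[3,\frac{17}4]$ such that $e(k)<-2N$. In particular
\begin{equation}\label{nu1}
\widehat\nu_1(\cL_1)<-2N=-\lambda_2 .
\end{equation}
\end{proposition}

\begin{proof}
Suppose that $e(k)\ge-2N$ for all $k\in[3,\frac{17}4]$. By \eqref{rayleigh} and \eqref{relation}, on this interval we then have
\begin{align}
\label{vbar}v(k)&\le\bar v(k):=\frac{(N+4)k^2+N^2+4N-4}{2\big((N+4)k+2\big)},\\
\label{rhobar}\rho(k)&\le\bar\rho(k):=\frac{\big((N+1)k+1\big)\bar v(k)+(1-k)(a^2-k^2)}{\frac N2+k} .
\end{align}
We reach a contradiction in two different ways, according to the dimension.

\medskip
\noindent\emph{The case $N\ge14$.} We apply \eqref{relation} and \eqref{CR1} for $k=0,1,2$ in turn.

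For $k=0$ we have $\frac N2\rho(0)=v(0)+a^2$, and therefore
\[
\rho(1)\ge\frac2N\big(v(0)+a^2\big)\Big(1+\frac1{v(0)}\Big)\ge\frac2N(a+1)^2=\frac N2 .
\]
For $k=1$ we have $\rho(1)=2v(1)$, so that $\rho(2)\ge\rho(1)+2\ge\frac{N+4}2$. For $k=2$ we have $(2N+3)v(2)=\frac{N+4}2\rho(2)+a^2-4$, whence
\[
\rho(3)\ge\rho(2)+\frac{(2N+3)\rho(2)}{\frac{N+4}2\rho(2)+a^2-4} .
\]
As $a^2>4$, the right hand side is increasing in $\rho(2)$. Thus
\begin{equation}\label{rho3}
\rho(3)\ge\frac{N+4}2+\frac{(2N+3)(N+4)}{N^2+2N+2}>\frac{N+8}2 .
\end{equation}
On the other hand
\[
\bar\rho(3)=\frac{41N^2+300N+576}{(N+6)(3N+14)} .
\]
For $N=14$, \eqref{rho3} gives $\rho(3)>11.46$, while $\bar\rho(3)<11.44$. For $N=15$ it gives $\rho(3)>11.9$, while $\bar\rho(3)<11.6$. The inequality $\frac{N+8}2>\bar\rho(3)$ is equivalent to $3N^3-26N^2-260N-480>0$, which holds for $N\ge16$. In all cases \eqref{rhobar} is violated at $k=3$.

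\medskip
\noindent\emph{The case $N\in\{11,12,13\}$.} Here we use \eqref{CR2}, together with the fact that the coefficient of $v$ in \eqref{relation} vanishes at
\[
k_0=-\frac1{N+1}>-a .
\]
Let $\kappa=\frac{13}4$. With the constants $c$ and $R_0$ of the table below, define the comparison functions
\[
w(k)=\frac{k+c}9,\qquad R(k)=R_0\Big(\frac{k+c+\frac12}{\kappa+c+\frac12}\Big)^9,
\]
so that $(\log R)'(k)=1/w(k+\frac12)$. Let
\[
\Psi(k)=\big((N+1)k+1\big)w(k)+(1-k)(a^2-k^2)-\Big(\frac N2+k\Big)R(k)
\]
be the defect of the pair $(w,R)$ in \eqref{relation}. All the quantities in the table are explicit rational numbers. The values of $c$ and $R_0$ are exact, and the others are rounded to the last digit shown.
\[
\begin{array}{c|ccc}
N&11&12&13\\ \hline
c&25.7&28&30\\
R_0&11.9&12&12\\ \hline
\bar v(\kappa)&3.147&3.306&3.463\\
w(\kappa)&3.217&3.472&3.694\\
\bar v(\kappa+1)&3.285&3.407&3.529\\
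w(\kappa+1)&3.328&3.583&3.806\\
\bar\rho(\kappa)&11.896&11.944&11.975\\ \hline
R(k_0)&4.0368&4.4313&4.7234\\
R(2)&8.0542&8.3596&8.5441\\
\Psi(k_0)&0.064&0.670&2.041\\
\Psi(2)&0.288&2.123&4.236\\
\Psi'(2)&0.128&1.240&2.094
\end{array}
\]

The function $\bar v$ is convex on $[0,\infty)$, being an affine function plus a positive multiple of $((N+4)k+2)^{-1}$. Since $w$ is affine, the table and \eqref{vbar}, \eqref{rhobar} show that
\begin{equation}\label{start}
v\le w\ \text{ on }[\kappa,\kappa+1],\qquad\rho(\kappa)\le R_0=R(\kappa).
\end{equation}

We claim that
\begin{equation}\label{Psipos}
\Psi>0\quad\text{on }[k_0,\kappa].
\end{equation}
In all three cases $R_0\le12$, $\kappa+c+\frac12\ge29$ and $\frac N2+\kappa\le\frac{39}4$. So on $[k_0,\kappa]$
\[
\Psi'''=6-3R''-\Big(\frac N2+k\Big)R'''\ge6-\frac{72\cdot12}{29^2}\Big(3+\frac{7\cdot39}{4\cdot29}\Big)>0 .
\]
Let $q$ be the polynomial of degree at most two with $q(k_0)=\Psi(k_0)$, $q(2)=\Psi(2)$ and $q'(2)=\Psi'(2)$. By the remainder formula for Hermite interpolation, for each $k\in[k_0,\kappa]$ there is $k'\in[k_0,\kappa]$ with
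\[
\Psi(k)-q(k)=\tfrac16\Psi'''(k')(k-k_0)(k-2)^2\ge0 .
\]
Put $L=2-k_0\in(2,\frac{25}{12}]$ and $y=(2-k)/L$, so that $y\in[-1,1]$. Then
\[
q(k)=\Psi(k_0)\,y^2+(1-y)\big[(1+y)\Psi(2)-yL\Psi'(2)\big].
\]
The bracket is affine in $y$. It equals $L\Psi'(2)$ at $y=-1$ and $2\Psi(2)-L\Psi'(2)$ at $y=1$, and both numbers are positive by the table. Since also $\Psi(k_0)>0$, we get $q>0$ on $[k_0,\kappa]$, and \eqref{Psipos} is proved.

Now let $k_*$ be the smallest number in $[k_0,\kappa]$ such that $v\le w$ on $[k_*,\kappa+1]$. It exists by \eqref{start} and the continuity of $v$. For $k\in[k_*,\kappa]$, inequality \eqref{CR2} and the convexity of $1/w$ give
\[
(\log\rho)'(k)\ge\int_k^{k+1}\frac{d\ell}{w(\ell)}\ge\frac1{w(k+\frac12)}=(\log R)'(k).
\]
As $\rho(\kappa)\le R(\kappa)$, it follows that $\rho(k_*)\le R(k_*)$. Therefore, by \eqref{relation} and \eqref{Psipos},
\[
\big((N+1)k_*+1\big)\big(w(k_*)-v(k_*)\big)=\Psi(k_*)+\Big(\frac N2+k_*\Big)\big(R(k_*)-\rho(k_*)\big)>0 .
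\]
This forces $k_*>k_0$ and $v(k_*)<w(k_*)$. By continuity $v<w$ also slightly to the left of $k_*$, which contradicts the minimality of $k_*$.

\medskip
Thus $e(k)<-2N$ for some $k\in[3,\frac{17}4]$, and \eqref{nu1} follows from the variational characterization of the first eigenvalue of $T_1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
Take $k$ as in Proposition \ref{key} and let $\psi=|x|^{k-2}PQ$, which belongs to $H^1(\R^N)$. On the cylinder $\psi$ corresponds to $\phi_k(s)P(\omega)$, and $P|_{S^{N-1}}$ is a spherical harmonic with eigenvalue $\lambda_2=2N$. By \eqref{cyl},
\[
\cB_1(\psi)=\big(e(k)+2N\big)M(k)\int_{S^{N-1}}P^2\,d\omega<0 .
\]
Next, \eqref{nu1} means that $J_1>2$ in \eqref{morse}. Hence $m(\cL_1)\ge N_0+N_1+N_2$, and this sum equals $N(N+3)/2$ by \eqref{sumN}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor1}]
Let $\varepsilon_1=|x|^{k-2}x_1x_2Q$ and $\varepsilon_2=0$. Then $\cB_1(\varepsilon_1)+\cB_2(\varepsilon_2)<0$ by \eqref{neg}. On each sphere $\varepsilon_1$ is orthogonal to the harmonics of degree zero and one. So it is orthogonal to all functions $f(|x|)$ and $f(|x|)x_j$, and in particular \eqref{orth} holds. The last assertion follows from \eqref{index}, because fewer than $N(N+3)/2$ linear conditions have a nonzero common solution in any space of that dimension.
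\end{proof}

\begin{remark}\label{derivative}
Let $L_+=-\Delta+1-pQ^{p-1}$. For smooth and rapidly decaying $\psi$ one has $\cB_1(\psi)=(L_+\psi,\Lambda\psi)$. Since $L_+\partial_jQ=0$, this gives $\cB_1(\partial_jQ)=0$, and so $\widehat\nu_1(\cL_1)\le-(N-1)=-\lambda_1$ in every dimension $N\ge3$. This is the counterpart of the estimate obtained from the derivative of the solution in \cite{AG2}. The corresponding directions are related to translations, and \eqref{orth} takes them into account. The directions found in Theorem \ref{thm1} correspond to no symmetry of \eqref{nls}.
\end{remark}

\section{Large dimensions: the radial spectral property}\label{sec4}

To prove Theorem \ref{thm2} we need pointwise information on the potentials $U_i$. It comes from two bounds on $\dot\theta$. The first one is the positivity of the classical Pohozaev function, and the resulting monotonicity of $\theta$ is well known from the uniqueness theory for \eqref{eqQ}, see \cite{K,KT}.

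\begin{lemma}\label{theta}
For every $s\in\R$,
\begin{equation}\label{thetabounds}
\frac2{N+2}Z<\dot\theta\le2\theta .
\end{equation}
\end{lemma}

\begin{proof}
We use the following elementary fact twice. Suppose that $\Gamma$ tends to zero at both ends of an open interval, and that $\dot\Gamma$ is the product of a positive function and a strictly decreasing one. Then $\Gamma$ first increases and then decreases, so it is positive on the interval.

Let $F=\dot\theta-\frac2{N+2}Z$ and recall that $\phi_0=e^{as}Q$. From \eqref{system},
\[
\frac d{ds}\big(\phi_0^2F\big)=\phi_0^2\big(\dot F-2(\theta-a)F\big)=2\phi_0^2X\Big(\frac2{N+2}Q^{p-1}-1\Big).
\]
The last factor is strictly decreasing and $\phi_0^2F\to0$ as $s\to\pm\infty$. Hence $F>0$.

Let $G=2\theta-\dot\theta$. Again from \eqref{system},
\[
\frac d{ds}\big(\phi_0^2G\big)=2\phi_0^2\,\theta X\Big(\frac2NQ^{p-1}-\frac\theta X\Big),\qquad\frac d{ds}\Big(\frac\theta X\Big)=-\frac GX .
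\]
Suppose that $G<0$ somewhere, and let $I$ be a maximal open interval, possibly unbounded, on which $G<0$. Then $\phi_0^2G$ tends to zero at both ends of $I$. On $I$ the quotient $\theta/X$ is increasing, so $\frac2NQ^{p-1}-\theta/X$ is strictly decreasing. It follows that $G>0$ on $I$, a contradiction.
\end{proof}

Thus $\theta$ increases from $0$ to $\infty$. In particular the generator of dilations
\[
\Lambda Q=rQ'+\frac2{p-1}Q=\Big(\frac N2-\theta\Big)Q,
\]
which is the auxiliary function used in \cite{AG2}, vanishes at exactly one point $s=s_N$. Once centered at this point, the potentials have an explicit limit.

\begin{proposition}\label{profile}
For $i=1,2$, as $N\to\infty$,
\[
\frac{U_i(s_N+s)}{N^2}\longrightarrow u(s):=\frac{2e^{4s}}{(1+e^{2s})^3}\qquad\text{uniformly on }\R .
\]
\end{proposition}

\begin{proof}
Since $p\to1$, it is enough to consider $i=2$. Set
\[
\tau_N(s)=\frac{\theta(s_N+s)}N,\qquad\eta_N(s)=\frac{Z(s_N+s)}{N^2},\qquad\xi_N=\frac{X(s_N)}{N^2},
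\]
so that $\tau_N(0)=\frac12$ and $N^{-2}U_2(s_N+\cdot)=2\tau_N\eta_N$. By \eqref{system} and \eqref{thetabounds},
\begin{gather}
\label{r1}\eta_N=\tau_N\Big(1-\frac2N-\tau_N\Big)+\frac{\dot\tau_N}N+\xi_Ne^{2s},\qquad\dot\eta_N=(2-4\tau_N)\eta_N,\\
\label{r2}0<\frac{2N}{N+2}\eta_N<\dot\tau_N\le2\tau_N .
\end{gather}
By \eqref{r2}, the functions $\tau_N$, $\dot\tau_N$ and $\eta_N$ are bounded on compact sets, uniformly in $N$. By \eqref{r1}, so is $\dot\eta_N$, and the sequence $\xi_N$ is bounded.

Along any subsequence we may therefore extract a further one for which $\xi_N\to\xi\ge0$ and $\tau_N\to\tau$, $\eta_N\to\eta$ locally uniformly. The limit $\tau$ is locally Lipschitz, $\tau(0)=\frac12$, and
\[
\eta=\tau(1-\tau)+\xi e^{2s},\qquad\dot\eta=(2-4\tau)\eta,\qquad\dot\tau\ge2\eta\ \text{ a.e.}
\]
Since $\eta(0)\ge\frac14$, the second equation shows that $\eta>0$. Hence $\tau$ is strictly increasing. Differentiating the first equation and using the second we get
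\[
2\xi e^{2s}=(2\tau-1)(\dot\tau-2\eta)\quad\text{a.e.}
\]
For $s<0$ the right hand side is nonpositive, so $\xi=0$. As $\tau\ne\frac12$ for $s\ne0$, we conclude that $\dot\tau=2\eta=2\tau(1-\tau)$, that is
\begin{equation}\label{logistic}
\tau(s)=\frac{e^{2s}}{1+e^{2s}} .
\end{equation}
The limit does not depend on the subsequence. Thus $2\tau_N\eta_N\to2\tau^2(1-\tau)=u$ locally uniformly.

It remains to control the tails. Fix $S>0$. By \eqref{r1}, $\eta_N$ is increasing on $(-\infty,0)$ and decreasing on $(0,\infty)$. So $2\tau_N\eta_N\le\eta_N(-S)$ on $(-\infty,-S]$. For large $N$ we have $\tau_N(S)<1$. On the part of $[S,\infty)$ where $\tau_N\le1$ we have $2\tau_N\eta_N\le2\eta_N(S)$. Where $\tau_N\ge1$ the product $\tau_N\eta_N$ is nonincreasing, because its logarithmic derivative is at most $4-4\tau_N$ by \eqref{r1} and \eqref{r2}. Hence $2\tau_N\eta_N\le2\eta_N(S)$ on all of $[S,\infty)$. Since $\eta_N(\pm S)\to\eta(\pm S)$, and since $\eta$ and $u$ tend to zero at $\pm\infty$, the convergence is uniform.
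\end{proof}

The maximum of $u=2\tau^2(1-\tau)$ is $\frac8{27}$, attained at $\tau=\frac23$. It is larger than $\frac14$, which is the limit of the rescaled Hardy constant $a^2/N^2$. This gap is the source of the negative directions in large dimension.

\begin{proof}[Proof of Theorem \ref{thm2}]
We begin with \eqref{radexp}. By \eqref{system} and the first inequality in \eqref{thetabounds} we have $\frac N{N+2}Z>\theta(2a-\theta)$. Writing $\theta=2ab$, for $0<b<1$ and $N\ge3$ we obtain
\[
U_1=\frac{2p}N\theta Z>8a^2\,\frac{(N+4)(N^2-4)}{N^3}\,b^2(1-b)\ge8a^2b^2(1-b).
\]
Let $I$ be the interval of the $s$-axis on which $0.56\le b\le0.76$. There $8b^2(1-b)>1.1$, as one checks at the two endpoints, so that $U_1-a^2>a^2/10$. By the second inequality in \eqref{thetabounds}, $|I|\ge\frac12\log\frac{19}{14}$. Therefore the form of $T_1$ is negative definite on the span of the first $n$ Dirichlet eigenfunctions of $I$ as soon as $n^2\pi^2/|I|^2\le a^2/10$. Since
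\[
\frac{a|I|}{\pi\sqrt{10}}\ge\frac{(N-2)\log\frac{19}{14}}{4\pi\sqrt{10}}>\frac{N-2}{131},
\]
estimate \eqref{radexp} follows from Proposition \ref{formula}.

Now fix $\epsilon\in(0,\frac14)$. By Proposition \ref{profile}, for large $N$ the operator $N^{-2}T_i$, translated by $s_N$, lies between the two operators
\[
-\frac1{N^2}\frac{d^2}{ds^2}-u+\frac14\pm\epsilon
\]
in the sense of quadratic forms. We apply the min-max principle and Proposition \ref{weyl} with $\hbar=1/N$, and then let $\epsilon\to0$. This gives
\[
\frac{m_\rad(\cL_i)}N\to\frac1\pi\int_\R\Big(u-\frac14\Big)_+^{1/2}ds,\qquad\frac{\widehat\nu_1(\cL_i)}{N^2}\to\frac14-\frac8{27} .
\]
In the variable \eqref{logistic} we have $ds=d\tau/(2\tau(1-\tau))$, and $u>\frac14$ precisely for $\frac12<\tau<\frac{1+\sqrt5}4$. So the first limit is $\gamma$, which proves \eqref{radasy}.

The second limit means that $J_1/N\to\sigma$. Let $n$ be the largest integer smaller than $J_1$. By \eqref{morse},
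\[
\sum_{j=0}^nN_j\le m(\cL_i)\le m_\rad(\cL_i)\sum_{j=0}^nN_j .
\]
Since $n/N\to\sigma$ and $m_\rad(\cL_i)=O(N)$, formula \eqref{sumN} and Stirling's formula yield \eqref{fullasy}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor2}]
For $N\ge395$, estimate \eqref{radexp} provides a three dimensional space of radial functions on which $\cB_1$ is negative definite. This space contains some $\varepsilon_1\ne0$ with $(\varepsilon_1,Q)=(\varepsilon_1,\Lambda Q)=0$. Being radial, $\varepsilon_1$ is also orthogonal to $x_jQ$ for every $j$. Taking $\varepsilon_2=0$, all the conditions \eqref{orth} hold and $\cB_1(\varepsilon_1)+\cB_2(\varepsilon_2)<0$.
\end{proof}

We close with a comment on the blow-up problem. By Corollary \ref{cor1}, a proof of stable log-log blow-up without symmetry in dimension $N\ge11$ cannot rely on the sign of the virial form under orthogonality conditions of the usual kind. By Theorem \ref{thm2}, in large dimension any bounded number of conditions is insufficient even for radial solutions. Whether the log-log law itself persists in these dimensions is not decided here.

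\end{document}
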